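\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{obs}{Observation}
\newtheorem{inv}{Invariant}

\begin{document}
\title{Lazy Signature Tables: Congruence Closure in Deterministic $O(n\log n)$ Time and Linear Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Congruence closure determines which equalities between ground terms follow from a given set of equations. The 1980 algorithm of Downey, Sethi and Tarjan takes $O(n\log n)$ time on an input of size $n$, provided that its table of signatures works in constant time. The known tables of this kind use either random hashing or superlinear space. For deterministic algorithms in linear space the best available bound is $n\log n\,(\log\log n)^{1+o(1)}$, and a recent lower bound rules out a general-purpose dictionary that would remove the extra factor.

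We give a deterministic algorithm that runs in $O(n\log n)$ worst-case time and $O(n)$ space on the word RAM. It replaces the global table by {\em lazy signature tables}, which belong to individual classes and are allowed to be out of date in a controlled way.

The algorithm is online: terms and equations may arrive in any order, and equality queries take constant time. More generally, we maintain an arbitrary simple graph under edge insertions, edge deletions and vertex merges, reporting parallel edges as they arise, in linear space and $O(\log n)$ deterministic amortized time per update.
\end{abstract}

\section{Introduction}\label{sec:intro}

{\em Congruence closure} is the basic procedure for reasoning about equality. From the equations $a=b$ and $f(a,c)=d$, for example, it deduces $f(b,c)=d$. It finds common subexpressions~\cite{DST80}, it decides conjunctions of ground equations and disequations~\cite{NO80}, and it maintains the e-graphs on which SMT solvers and equality saturation systems are built~\cite{NO07,egg}.

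The fastest known general algorithm is due to Downey, Sethi and Tarjan~\cite{DST80}. After a reduction to binary terms, it gives each term a {\em signature}, the pair of classes of its two arguments. When two classes are united, the terms that use the lighter class get new signatures. These are looked up in a table, and each hit yields a further equation. An input of size $n$ causes $O(n\log n)$ table operations. Nieuwenhuis and Oliveras~\cite{NO07} obtain the same bound when the equations arrive online.

The running time therefore depends on the table. Hashing gives linear space and $O(n\log n)$ expected time. A trie of degree $n^{\varepsilon}$ makes the time deterministic, but uses $O(n^{1+\varepsilon})$ space. If one asks for both determinism and linear space, balanced trees give $O(n\log^2 n)$ time, and exponential search trees~\cite{AT07} give $O(n\log n\,(\log\log n)^2/\log\log\log n)$. The recent dictionary of Hu, Kuszmaul, Kuszmaul and Liang~\cite{HKKL26} lowers this to $n\log n\,(\log\log n)^{1+o(1)}$, which is the best bound we know of.

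There is little room left in this direction. Building on work of Yingchareonthawornchai and Zuzic, the same authors prove that every deterministic linear-space dictionary for keys from $[n^2]$ needs $\Omega(\log\log n)$ amortized time per operation~\cite[Appendix B]{HKKL26}. Another common way to avoid hashing is to collect many keys and group them offline, as in multiset discrimination~\cite{CP95}. Here, however, the next union may be unknown until the lookups of the present one have been answered.

This leaves the question of whether $O(n\log n)$ time, linear space and determinism can be had together. We show that they can, even online (Theorem~\ref{thm:cc}).

Our algorithm exploits two features of the lookups. All the lookups of one union concern the same class, so they form a batch. Also, if the two classes differ in weight by a factor $\rho$, the usual analysis can afford $O(\log(1+\rho))$ time per lookup. Thus only unions of classes with similar weights need very fast lookups, and their batches are large enough to pay for a sweep over a sparse index of the heavier class.

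The difficulty is that a signature has two coordinates. What is one large batch for the class being united is a scattering of single changes for the classes in the other coordinate. We postpone these changes. A large batch carries out the postponed work at its own class, whereas a small batch searches at both coordinates, one of which is up to date. Even the postponed work is too expensive at light classes, since small batches take longer per key to sort. We therefore let a light class refer to other classes by a few of their former names.

We present the solution as a data structure for merging vertices in a graph (Theorem~\ref{thm:graph}). For edge contractions in planar graphs, linear total time is known~\cite{HIKLRS17}; we make no assumption on the graph. The model is the word RAM with $\Theta(\log n)$-bit words and the standard instructions, including multiplication. Space is measured in words, and logarithms are binary.

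\section{Terms, Classes and Merging Graphs}\label{sec:reduction}

An instance of congruence closure is built by two operations. The first creates a {\em node} $f(t_1,\dots,t_k)$, where $f$ is a symbol of arity $k\ge0$ and $t_1,\dots,t_k$ are existing nodes. The second {\em asserts} that two nodes are equal. The size $n$ is the total number of nodes, arguments and assertions.

\begin{definition}
The {\em congruence closure} $\equiv$ is the finest equivalence relation on the nodes that contains the asserted pairs and satisfies $f(s_1,\dots,s_k)\equiv f(t_1,\dots,t_k)$ whenever both nodes exist and $s_i\equiv t_i$ for all $i$.
\end{definition}

A query asks whether $s\equiv t$. This holds exactly when the equation $s=t$ follows from the assertions~\cite{NO80}. The cyclic term graphs allowed in~\cite{DST80} can be entered by creating a constant for every vertex and asserting its defining equation.

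\begin{definition}
A {\em merging graph} is a simple undirected graph, initially empty, with the following updates.
\begin{itemize}
\item {\sc NewVertex} creates an isolated vertex.
\item {\sc Insert}$(x,y)$, for $x\ne y$, returns the edge $xy$, creating it if necessary.
\item {\sc Delete}$(e)$ deletes the edge $e$.
\item {\sc Merge}$(x,y)$, for $x\neq y$, identifies the two vertices and returns the result. It deletes the edge $xy$ if there is one. For each common neighbor $u$ it reports the pair of edges $xu,yu$ and deletes one of them.
\end{itemize}
The query {\sc Find}$(x,y)$ returns the edge $xy$ if it exists.
\end{definition}

The next lemma restates the approach of~\cite{DST80,NO07} in these terms.

\begin{lemma}\label{lem:reduction}
An online congruence closure instance of size $n$ can be processed deterministically with $O(n)$ updates to a merging graph, $O(n\log n)$ additional time and $O(n)$ additional space. Each query takes constant time.
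\end{lemma}

\begin{proof}
We first make the terms binary. Create one leaf per symbol, using a balanced tree to recognize symbols. Replace a node $t=f(t_1,\dots,t_k)$ by the nodes $t^0,\dots,t^k$, where $t^0$ is the leaf of $f$ and $t^j=t^{j-1}\cdot\hat t_j$. Here $\hat t=t^k$ stands for $t$, also in assertions. Let $\approx$ be the closure of the new instance.

The relation $\hat s\approx\hat t$ contains the assertions and obeys the congruence rule, so $s\equiv t$ implies $\hat s\approx\hat t$. For the converse, relate $\hat s$ and $\hat t$ when $s\equiv t$. For $j$ less than the arity, relate $s^j$ and $t^j$ when $s$ and $t$ have the same symbol and $s_i\equiv t_i$ for $i\le j$. This equivalence contains the assertions and obeys the binary congruence rule, so it contains $\approx$. Hence the two closures agree on the original nodes.

We maintain the classes of the binary instance by relabeling the smaller class at each union. This takes $O(n\log n)$ time and gives constant-time queries. Each class has a {\em left} and a {\em right} vertex in the merging graph. There is also a worklist of pairs of nodes, to which assertions are added. For a new node $t=a\cdot b$, call {\sc Insert} on the left vertex of the class of $a$ and the right vertex of the class of $b$. If the edge is new, tag it with $t$. Otherwise add $t$ and the tag of the edge, as a pair, to the worklist.

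After each operation we empty the worklist. When a pair lies in two different classes, we unite them, merge their left vertices, and merge their right vertices. For every reported pair of edges we add the pair of tags to the worklist.

Every pair on the worklist is in $\approx$. Moreover, after each pair is processed, every node $t=a\cdot b$ has an edge joining the vertices of its two argument classes, and $t$ is related to the tag of this edge by the equivalence generated by the classes and the worklist. The graph is simple, so the classes obey the congruence rule once the worklist is empty. They are then the classes of $\approx$. There are $O(n)$ unions, and there are $O(n)$ reported pairs because each one deletes an edge.
\end{proof}

From now on $n$ is an upper bound on the number of updates to the merging graph. We may assume that $n$ is large and known in advance: whenever the bound is exceeded, we double it and replay the updates. Vertices and edges are named by integers in $[1,n]$, and names are not reused.

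\section{Weights, Ranks and Aliases}\label{sec:weights}

Each vertex $x$ holds $W(x)$ {\em units} of weight. A new vertex holds one unit, and a new edge gives one unit to each endpoint. Deletions do not remove units. Thus there are at most $2n$ units, and $W(x)$ bounds the number of edges that have ever been incident to $x$.

In a merge, the lighter vertex is {\em absorbed} by the heavier one, with ties broken by name. We always call the absorbed vertex $v$ and the survivor $z$, and we call $\rho=W(z)/W(v)\ge1$ the {\em ratio} of the merge. The survivor receives the units of $v$. The vertex $v$ is then {\em dead}, and the value $W(v)$ is frozen. Making $v$ a child of $z$ gives every live vertex a {\em merge tree}.

The {\em rank} of a live or dead vertex is $r(x)=\lfloor\log W(x)\rfloor$. Put
\[
h=\lfloor\log 2n\rfloor+1,\qquad \lambda=\lceil\log h\rceil .
\]
All ranks lie in $\{0,\dots,h-1\}$.

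\begin{lemma}\label{lem:sums}
The following bounds hold. In (a) and (b) the sum is over all merges, with values taken before the merge. In (c) it is over all events in which the rank of a vertex $x$ increases, with $W(x)$ taken after the event.
\begin{itemize}
\item[(a)] $\sum W(v)\log(1+\rho)\le 2nh$.
\item[(b)] $\sum W(v)\sqrt{h/(r(v)+1)}\le 4nh$.
\item[(c)] $\sum W(x)\le 2nh$.
\end{itemize}
\end{lemma}

\begin{proof}
Follow one unit. Whenever its vertex is absorbed, the weight of the vertex holding it is multiplied by $1+\rho$. This gives (a). As $1+\rho\ge2$, this happens at most once at each rank, and $\sum_{i=1}^h\sqrt{h/i}\le2h$ gives (b). In (c) the unit is counted at most once for each value of the new rank.
\end{proof}

Part (b) allows more than constant time per edge when a light vertex is absorbed. We will spend this time on trying former names.

\begin{definition}
A {\em $k$-alias} of a live vertex $y$ is a vertex $a$ in the merge tree of $y$ with $r(a)\ge r(y)-k$. In particular, $y$ is a $k$-alias of itself for every $k\ge0$.
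\end{definition}

\begin{lemma}\label{lem:aliases}
A live vertex has fewer than $2^{k+2}$ $k$-aliases. With $O(W(v))$ extra time per merge, they can be listed in $O(2^k)$ time for any given $k$.
\end{lemma}

\begin{proof}
This is the usual counting for union by size. A parent in a merge tree has at least twice the weight of its child. Hence, of two vertices of equal rank, neither is an ancestor of the other, and their weights count disjoint sets of units. The tree of $y$ therefore has at most $W(y)/2^i<2^{r(y)+1-i}$ vertices of rank $i$. Summing over $i\ge r(y)-k$ gives the bound.

For each $i\le r(y)$, keep a linked list of the dead vertices of rank $i$ in the tree of $y$. A merge appends the $r(v)+1\le W(v)$ lists of $v$ to those of $z$, and adds $v$ itself. The $k$-aliases of $y$ are $y$ and the members of its top $k+1$ lists.
\end{proof}

The {\em lag} of a vertex $x$ is
\[
K(x)=\Big\lfloor \frac14\log\frac{h}{r(x)+1}\Big\rfloor .
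\]
It is read from a table indexed by rank, and it never increases. We will use the bounds $K(x)\le\lambda$ and
\begin{equation}\label{eq:lag}
\log\frac{h}{r(x)+1}<4\,(K(x)+1),\qquad
2^{K(x)}(K(x)+1)\le 4^{K(x)}\le\sqrt{\frac{h}{r(x)+1}} .
\end{equation}

\section{Two Kinds of Tables}\label{sec:tables}

A {\em table} belongs to a live vertex $x$. It maps vertex names, its keys, to edge names, and never has more than $W(x)$ entries. An insertion overwrites any entry with the same key. A {\em batch} is a set of operations of one kind (lookups, insertions or deletions) on distinct keys. We build two kinds of tables from the following known deterministic tools.

\begin{enumerate}
\item[(T1)] {\em Sorting} (Kirkpatrick and Reisch~\cite{KR84}). For $2\le b\le 2n$, one can sort $b$ integers of $h$ bits in $O(b\,(1+\log(h/\log b)))$ time. The work space is proportional to this time, which is $O(n)$, plus a reusable array of $O(n)$ words.

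\item[(T2)] {\em Small sets} (P\u{a}tra\c{s}cu and Thorup~\cite{PT14}). A set of $h^{O(1)}$ words can be maintained in linear space with constant-time insertion, deletion, predecessor and successor operations. We store an entry as one integer, with the key in the high bits.

\item[(T3)] {\em Static predecessor search.} For $s$ integers of $h$ bits, an index with $O(\lambda)$ query time can be built in $s\,h^{O(1)}$ time and space. This is Willard's x-fast trie~\cite{Wil83}, with the $O(sh)$ prefixes kept in a deterministic static dictionary with constant lookup time (\cite{HMP01,Ruz08}; see also~\cite[Lemma 4.2]{HKKL26}).

\item[(T4)] {\em Finger search} (Andersson and Thorup~\cite{AT07}). An ordered set of $h$-bit integers can be maintained in linear space so that an insertion or deletion at a given position takes constant time. Given a pointer to a stored key and a larger integer $y$, the largest stored key not exceeding $y$ is found in $O(\min\{\sqrt{\log(q+2)},\lambda^2\})$ time, where $q$ is the number of stored keys between the two.
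\end{enumerate}

Fix an integer constant $c\ge1$ such that the cost of building the index in (T3) is $O(s\,2^{c\lambda})$, and put
\[
L=2^{c\lambda},\qquad R=2^{\lambda^2}.
\]
Thus $L=h^{O(1)}$, and $L<R\le n$ for large $n$.

\subsection{Bucket Tables}

The first table has the layout of a y-fast trie~\cite{Wil83}: small buckets under a costly index that holds few keys. We make the index sparse enough to be rebuilt after every batch.

\begin{lemma}\label{lem:bucket}
A table of $x$ can be stored in $O(W(x))$ space so that a single lookup takes $O(\lambda)$ worst-case time, and a batch of $b\ge1$ operations takes
\[
O\big((b+W(x)/L)\,(K(x)+1)\big)
\]
amortized time.
\end{lemma}

\begin{proof}
Write $W=W(x)$ and $B=L^2$. Divide the key range into intervals, kept in a sorted list. The entries of an interval form a {\em bucket}, stored by (T2). Initially there is one empty bucket. A bucket that reaches $2B$ entries is split at once into two buckets of $B$ entries. If a batch ends with more than $2\lceil W/B\rceil$ buckets, we repack the table into at most $\lceil W/B\rceil$ buckets of at most $B$ entries each. The boundaries between buckets are stored in an index (T3). A single lookup uses the index and then one bucket.

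A split takes $O(B)$ time and follows at least $B$ insertions into that bucket. Since $W$ never decreases, at the time of a repacking the number of splits since the previous repacking, or since the start, is at least half the number of buckets. Repacking takes $O(B)$ time per bucket. Hence splits and repackings together cost $O(1)$ amortized time per insertion.

If $W<2B$, there is only one bucket and no index, and a batch takes $O(b)$ time. Suppose that $W\ge2B$. Then there are $O(W/B)$ buckets, and $\sqrt W\le W/L$. Pad the batch with $\lceil\sqrt W\rceil$ dummy keys, sort it by (T1), and discard the dummies. The padded size is $O(b+W/L)$ and its logarithm is $\Omega(r(x)+1)$. By~\eqref{eq:lag}, sorting takes $O(K(x)+1)$ time per key.

Now sweep the sorted batch and the list of buckets together, applying each operation to its bucket. Apart from splits, this takes $O(b+W/B)$ time. After repacking if necessary, rebuild the index in $O(L\cdot W/B)=O(W/L)$ time and space.
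\end{proof}

\subsection{Finger Tables}

The second table spends more per key, but it is efficient for much smaller batches.

\begin{lemma}\label{lem:finger}
A table of $x$ can be stored in $O(W(x))$ space so that a single lookup or insertion takes $O(\lambda^2)$ time, deleting an entry given by a pointer takes constant time, and a batch of $b\geq 1$ lookups or insertions takes $O(b\lambda+W(x)/R)$ time.
\end{lemma}

\begin{proof}
Use (T4) with a sentinel key $0$. The bounds for single operations are immediate. Sort a batch in $O(b\lambda)$ time by (T1) and process it in increasing order, starting each search where the previous operation ended. The numbers $q_1,\dots,q_b$ of keys passed over sum to at most $W(x)$. Since $q+2\le R\,(2+q/R)$, we have
\[
\sqrt{\log(q+2)}\le\lambda+\sqrt{\log(2+q/R)}\le\lambda+1+q/R .
\]
Summing over the batch gives the bound.
\end{proof}

\section{Lazy Signature Tables}\label{sec:structure}

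Every edge records its current endpoints, and every live vertex $x$ has a doubly linked list of its edges. In addition, $x$ has a bucket table $A(x)$ with a queue $P(x)$, and a finger table $F(x)$ with a queue $Q(x)$. A queue holds edges of $x$ that are waiting to enter the corresponding table. An edge keeps pointers to its positions in the lists, the queues and the finger tables, so it can be removed from any of them in constant time.

\subsection{Filing the Edges}

To {\em file} an edge $e=xy$ in a table of $x$ means to remove the entry that $e$ has there, if any, and to insert $e$ under the key $y$. A set of edges is filed with a constant number of batches.

The entries of finger tables will always be current. The entries of bucket tables need not be. If $e$ has an entry in $A(x)$, we store its key with $e$ and call it the {\em label} of $e$ at $x$. The label stays unchanged when the other endpoint of $e$ is absorbed. Entries of deleted edges are left in the bucket tables, and a lookup that meets one treats it as absent. Each edge has at most one entry per table, so no table of $x$ has more than $W(x)$ entries.

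\begin{obs}\label{obs:labels}
The label at $x$ of an existing edge $xy$ lies in the merge tree of $y$. As the graph is simple, filing an edge never overwrites the entry of another existing edge.
\end{obs}

An edge $e=xy$ is {\em visible at $x$} if it has a label at $x$ and this label is a $K(x)$-alias of $y$. By Observation~\ref{obs:labels}, this can be tested in constant time by comparing ranks. We maintain two invariants between updates.

\begin{inv}\label{inv:one}
For every edge $e$ and each endpoint $x$ of $e$, either $e$ is visible at $x$ or $e\in P(x)$.
\end{inv}

\begin{inv}\label{inv:two}
The endpoints of every edge $e$ can be named $x$ and $y$ so that at least one of the following holds.
\begin{itemize}
\item[(a)] $A(x)$ contains $e$ under the key $y$.
\item[(b)] $F(x)$ contains $e$ under the key $y$, and either $F(y)$ contains $e$ under the key $x$ or $e\in Q(y)$.
\end{itemize}
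\end{inv}

To {\em check} an edge $e$ means to add it to $P(x)$ for each endpoint $x$ at which it is not visible, unless it is in $P(x)$ already.

All operations other than {\sc Merge} are now easy to describe. {\sc NewVertex} creates empty lists and tables. {\sc Find}$(x,y)$ looks up $y$ in $A(x)$ and $F(x)$, and looks up $x$ in $A(y)$ and $F(y)$. This takes $O(\lambda^2)$ time and is correct by Invariant~\ref{inv:two}. {\sc Delete} marks the edge as deleted and removes it from the lists, queues and finger tables.

{\sc Insert}$(x,y)$ begins with {\sc Find}. If the edge is absent, it creates the edge, increments both weights, files the edge in $F(x)$ and $F(y)$, and checks it. If the rank of an endpoint has increased, it also checks all edges of that endpoint.

\subsection{Finding the Parallel Edges}\label{sec:search}

Suppose that $z$ is about to absorb $v$, and let $N$ be the set of neighbors of $v$ other than $z$. For every $u\in N$ we must find the edge $zu$, if it exists. The method depends on the ratio.

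\begin{itemize}
\item \underline{Even merge, $\rho\le L$:} File all edges of $P(z)$ in $A(z)$, emptying the queue. Then look up in $A(z)$, in one batch, all $K(z)$-aliases of all vertices of $N$.

\item \underline{Uneven merge, $L<\rho\le R$:} File all edges of $Q(z)$ in $F(z)$, emptying the queue. Then look up the vertices of $N$ in $F(z)$, in one batch. Also, for each $u\in N$, make a single lookup for $u$ in $A(z)$ and one for $z$ in $A(u)$.

\item \underline{Lopsided merge, $\rho>R$:} Call {\sc Find}$(z,u)$ for each $u\in N$.
\end{itemize}

\begin{lemma}\label{lem:search}
If the invariants hold, each method finds exactly the existing edges $zu$ with $u\in N$.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:labels}, and because finger tables are current, any existing edge returned by a lookup made for $u$ is the edge $zu$. Conversely, suppose that $zu$ exists.

In an even merge, Invariant~\ref{inv:one} shows that $zu$ is visible at $z$ once $P(z)$ has been filed. Its label is therefore among the aliases that we look up. Distinct live vertices have disjoint merge trees, so the keys of this batch are distinct.

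In an uneven merge, apply Invariant~\ref{inv:two}. In case (a), one of the two single lookups finds the edge. In case (b), whichever endpoint plays the role of $x$, the edge is in $F(z)$ once $Q(z)$ has been filed. The lopsided case follows from the correctness of {\sc Find}.
\end{proof}

\subsection{Merge Outline}

\noindent\underline{\bf Merge}

\begin{enumerate}
\item Scan the edges of $v$ to obtain $N$. Delete the edge $vz$ if it exists.

\item Find the edges $zu$ with $u\in N$, as in Section~\ref{sec:search}. For each of them, report the pair $vu,zu$ and delete $vu$.

\item Let $M$ be the set of remaining edges of $v$. {\em Move} each edge $vu\in M$: remove it from $F(u)$ and $Q(u)$, forget its label at $v$, and replace its endpoint $v$ by $z$. Discard the tables and queues of $v$. Update the edge list, the weight and the alias lists of $z$.

\item Record the moved edges, according to the type of the merge.
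\begin{enumerate}
\item Even: file $M$ in $A(z)$.
\item Uneven: file $M$ in $F(z)$, and add each $zu\in M$ to $Q(u)$.
\item Lopsided: file each $zu\in M$ in $F(z)$ and in $F(u)$ by single insertions.
\end{enumerate}

\item Check the edges of $M$. If the rank of $z$ has increased, check all edges of $z$.
\end{enumerate}

Since Step 2 precedes Step 3, the graph is simple throughout.

\begin{lemma}\label{lem:invariants}
Every update preserves both invariants.
\end{lemma}

\begin{proof}
Filing an edge in $A(x)$ makes it visible at $x$. The rank of a label never decreases. Hence an edge can lose its visibility only if it is moved or the rank of one of its endpoints increases. All such edges are checked, as are all new edges. This proves Invariant~\ref{inv:one}.

A new edge satisfies Invariant~\ref{inv:two}(b), and Step 4 establishes (a) or (b) for every moved edge. Consider an edge $e=xy$ that is neither moved nor deleted. If $A(x)$ contains it under $y$, then filing it again uses the same key, and by Observation~\ref{obs:labels} no other edge overwrites it. Its entries in finger tables stay in place, and it leaves $Q(y)$ only to be filed in $F(y)$. So whichever of (a) and (b) held for $e$ continues to hold.
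\end{proof}

\section{Paying for the Updates}\label{sec:cost}

By Lemmas~\ref{lem:bucket} and~\ref{lem:finger}, an edge filed from $P(x)$ adds $O(K(x)+1)$ to the cost of its batches, and an edge filed from $Q(x)$ adds $O(\lambda)$. We call these amounts the {\em postponed cost}. Everything else, including the terms involving $W(x)/L$ and $W(x)/R$ in every batch, is the {\em direct cost}.

\subsection{The Direct Cost}

\begin{lemma}\label{lem:direct}
The direct cost of $n$ updates is $O(nh)$.
\end{lemma}

\begin{proof}
When the rank of $x$ increases, checking its edges takes $O(W(x))$ time. By Lemma~\ref{lem:sums}(c) this totals $O(nh)$, and we set it aside. An update other than a merge then takes $O(\lambda^2)=O(h)$ time.

Consider a merge, with all weights and lags taken before it. We have $|M|\le|N|\le W(v)$. During the merge the weight of $z$ at most doubles and its lag does not increase. The work other than searching in Step 2 and filing in Step 4 takes $O(W(v))$ time.

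In an even merge, $W(z)/L\le W(v)$. By Lemma~\ref{lem:aliases}, we list and look up $O(2^{K(z)}W(v))$ aliases. Lemma~\ref{lem:bucket}, inequality~\eqref{eq:lag} and $r(z)\ge r(v)$ bound the direct cost by
\[
O\big(W(v)\,2^{K(z)}(K(z)+1)\big)=O\Big(W(v)\sqrt{h/(r(v)+1)}\Big).
\]
By Lemma~\ref{lem:sums}(b) this totals $O(nh)$.

In an uneven merge, $W(z)/R\le W(v)$. The batches in $F(z)$ and the single lookups in bucket tables have direct cost $O(\lambda W(v))$, and $\lambda\le\log L<\log\rho$. A lopsided merge costs $O(\lambda^2W(v))$, and $\lambda^2=\log R<\log\rho$. Both costs are $O(W(v)\log(1+\rho))$, so they total $O(nh)$ by Lemma~\ref{lem:sums}(a).
\end{proof}

\subsection{The Postponed Cost}

The lag was chosen to make the next lemma work. Filing an edge at a light vertex costs more, but the entry then stays usable for proportionally more rank increases at the other end.

\begin{lemma}\label{lem:postponed}
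The postponed cost of $n$ updates is $O(nh)$.
\end{lemma}

\begin{proof}
Lags never increase. It therefore suffices to charge $K(x)+1$ whenever an edge enters $P(x)$, and $\lambda$ whenever an edge enters $Q(x)$.

Let $m$ be the total number of edge moves in uneven and lopsided merges. These merges have $\log\rho>\lambda$, so Lemma~\ref{lem:sums}(a) gives $m\lambda\le2nh$. Every entry into a queue $Q(x)$ comes from such a move. These entries are thus charged $O(nh)$ in total.

Next suppose that $e$ enters $P(x)$ and has no label at $x$. By Invariant~\ref{inv:one}, $e$ has just become incident to $x$, since otherwise it would be in $P(x)$ already. An even merge gives every moved edge a label at the survivor. So $e$ is new or has just been moved by an uneven or lopsided merge. There are at most $2n+m$ such events. Each is charged at most $\lambda+1$, for a total of $O(nh)$.

Finally suppose that $e=xy$ enters $P(x)$ and has a label $a$ at $x$. As $e$ is not visible at $x$,
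\[
r(y)-r(a)\ge K(x)+1 .
\]
When $e$ was last filed in $A(x)$, its other endpoint was $a$, whose rank at that time was at most $r(a)$. Between that filing and the present moment, the rank at the opposite end of $e$ has therefore risen by at least the amount charged.

Fix an edge and one of its two ends, and follow this end through all merges. The time intervals just described do not overlap, because each runs from a filing to the first subsequent entry into the queue. The rank at the opposite end never decreases and stays below $h$. These charges thus sum to less than $h$ for each of the at most $2n$ ends.
\end{proof}

\subsection{The Total Time and Space}

The vertex records, the edge records, the cells of all linked lists and the work space for one batch take $O(n)$ words. The tables and list heads of a live vertex $x$ fit in a block of $O(2^{r(x)})$ words, which we address relative to its start. The live blocks have total size $O(n)$.

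When a rank increases, we copy the block to a larger one. By Lemma~\ref{lem:sums}(c), $O(nh)$ words are allocated in this way altogether. We compact the memory whenever $n$ or more words have been allocated since the last compaction. This keeps the space at $O(n)$ and adds $O(nh)$ time. Lemmas~\ref{lem:search}--\ref{lem:postponed} now give our result for graphs.

\begin{theorem}\label{thm:graph}
A merging graph can be maintained deterministically so that any sequence of $n$ updates (1) uses $O(n)$ space and (2) takes $O(n\log n)$ total time, while (3) each {\sc Find} query takes $O((\log\log n)^2)$ worst-case time.
\end{theorem}

Applying Lemma~\ref{lem:reduction} answers the question raised in the introduction.

\begin{theorem}\label{thm:cc}
The congruence closure of an instance of size $n$ can be computed deterministically in (1) $O(n)$ space and (2) $O(n\log n)$ worst-case time. The same bounds hold when nodes and assertions arrive online, and (3) each query then takes constant worst-case time.
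\end{theorem}

In particular, the satisfiability of a conjunction of ground equations and disequations is decided within these bounds, by asserting the equations and querying the two sides of each disequation~\cite{NO80}.

\section{Conclusions}

The bounds of Downey, Sethi and Tarjan can be attained without randomization, although the constant-time dictionary that their algorithm uses has no deterministic linear-space counterpart. The same holds for maintaining a general graph under contractions.

We have matched the randomized running time, and we do not know whether $o(n\log n)$ time is possible, with or without randomization. Our tables also rely on word operations. It would be interesting to know whether $O(n\log n)$ time and linear space can be achieved on a pointer machine.

\end{document}
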